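\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\MF}{{\mathrm M\FF_2}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\NSym}{\mathrm{NSym}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\rSP}{\overline{\mathrm{SP}}{}}
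\newcommand{\Map}{\mathrm{Map}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rodot}{\mathbin{\bar\odot}}
\newcommand{\rM}{\widetilde M}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\title[A short proof of motivic B\"okstedt periodicity]{A short proof of motivic B\"okstedt periodicity over algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann, Burklund, Dundas and {\O}stv{\ae}r showed that, over an algebraically closed field of characteristic $\ne 2$, the tensor $\Gm\odot\MF$ in normed motivic spectra is the free $\mathcal E_1$-$\MF$-algebra on a class of bidegree $(2,1)$. We give a proof that uses no power operations, no derived algebras and no normed structure on $\MF/\tau$.

The slice filtration degenerates the dual Steenrod algebra to a tensor product of polynomial and exterior algebras, whose $\Gm$-tensors are given by an elementary Dold--Thom theorem. This bounds the Chow degrees of $\Gm\odot\MF$ from above and those of $\PP^1\odot\MF$ from below. The two bounds leave no room for a deviation from B\"okstedt's classical answer.
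\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
B\"okstedt's periodicity theorem says that $\pi_*\THH(H\FF_2)$ is a polynomial ring on one class of degree $2$. For a commutative ring spectrum, $\THH$ is the tensor with the circle, and motivic homotopy theory has two circles to offer. Let $k$ be an algebraically closed field of characteristic $\ne 2$ and let $\MF$ be its mod-$2$ motivic cohomology spectrum, so that $\pi_{**}\MF=\FF_2[\tau]$. Dundas, Hill, Ormsby and {\O}stv{\ae}r \cite{DHOO} computed the tensor of $\MF$ with the simplicial circle and found infinitely many $\tau$-torsion classes. Bachmann, Burklund, Dundas and {\O}stv{\ae}r \cite{BBDO} then formed the tensor with $\Gm$ in the category of normed spectra of \cite{norms}, and discovered that the classical picture returns.

\begin{theorem*}[\cite{BBDO}]
Let $\mu_{2,1}\in\pi_{2,1}(\Gm\odot\MF)$ be the $\Gm$-suspension of $\tau_0\in\pi_{1,0}(\MF\otimes\MF)$. The resulting map out of the free $\mathcal E_1$-$\MF$-algebra,
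\[ \MF[\mu_{2,1}]\to\Gm\odot\MF, \]
is an equivalence.
\end{theorem*}

Put $T=\Gm\odot\MF$. The proof in \cite{BBDO} treats $T[\tau^{-1}]$ by pro-\'etale methods and then computes $T/\tau$. The second step takes up most of that article. It uses a normed structure on $\MF/\tau$, a map from the derived algebra monad to the normed algebra monad, a presentation of free normed algebras by power operations and their relations, and the motivic Steinberger theorem of \cite{BEH}. It also quotes two manuscripts in preparation. We know of no other proof; Cranford's computation of the tensor relative to algebraic cobordism \cite{Cranford} follows the same method.

Here we show that a rough estimate of $T/\tau$ is enough. Say that a cellular $\MF$-module $N$ has a \emph{cell} in bidegree $(p,q)$ if $\pi_{p,q}(N/\tau)\ne0$, and call $p-2q$ the Chow degree of that cell. We prove three statements.
\begin{enumerate}
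\item The cells of $T$ have Chow degree $\le 0$.
\item The cells of $\PP^1\odot\MF\simeq\MF\otimes_T\MF$ have Chow degree $\ge0$.
\item The theorem holds after inverting $\tau$.
\end{enumerate}
Let $J$ be the fiber of $T/\mu_{2,1}\to\MF$. By (3), its homotopy is $\tau$-power torsion. By (1), its cells have Chow degree $\le1$, and by (2), its lowest cells have Chow degree $\ge-1$. But a cell can only be $\tau$-power torsion if there is another cell whose Chow degree is larger by at least $3$. Hence $J=0$, which is the theorem.

All three statements come from one construction. The slice filtration degenerates the normed algebra $\MF\otimes\MF$ to a tensor product of copies of the monoid algebra $\MF[x]$ of $\N$ and of its bar construction. The tensor of $\Gm$ with $\N$ is a disjoint union of symmetric powers of $\Gm$. A transfer argument reduces their homology to that of the symmetric square, which is found by Mayer--Vietoris in the affine plane. For (3) we also use B\"okstedt's theorem, as does \cite{BBDO}. The description of power operations in \cite{BBDO} is of independent interest, and we do not recover it.

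\begin{remark*}
Several ingredients have precedents. The use of $\tau$ and of the Chow degree in this problem comes from \cite{BBDO}. Proposition~\ref{prop:slice} is an elementary relative of their comparison of normed and derived algebras, and Lemma~\ref{lem:circles} is a variant of their way of linking $S^1$ to $\Gm$ through roots of unity. Filtering a ring in order to compute its $\THH$ is a standard device \cite{Brun,AKS}. Zero slices are computed by birational arguments in \cite{VoeSlice,BE}. The description of symmetric powers as a tensor with $\N$ goes back to \cite{DT,McCord}, and the reduction to wreath products by a transfer is classical; Voevodsky uses it for symmetric powers of schemes in \cite{VoeEM}. Normed monoids are studied systematically in \cite{BHop}.
\end{remark*}

\subsection{Organization}
Section~\ref{sec:prelim} lists the results we quote and draws some formal consequences. Section~\ref{sec:sym} studies $\MF[x]$ and proves the Dold--Thom theorem. Section~\ref{sec:mhh} establishes (1)--(3) and deduces the main theorem. No result of \cite{BBDO} is used.

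\subsection{Notation and conventions}
\begin{itemize}
\item The field $k$ is algebraically closed of characteristic $\ne2$. Presheaves are presheaves of spaces on the category $\Sm_k$ of smooth $k$-schemes.
\item A bidegree $(p,q)$ has \emph{degree} $p$, \emph{weight} $q$ and \emph{Chow degree} $c(p,q)=p-2q$.
\item We put $M(Z)=\MF\otimes\Sigma^\infty_+Z$, and $\rM(Z)=\MF\otimes\Sigma^\infty Z$ if $Z$ is pointed. The base point of $\Gm$ is $1$, and we identify $\PP^1$ with $S^1\wedge\Gm$.
\item An $\MF$-module is \emph{cellular} if it lies in the localizing subcategory generated by the $\Sigma^{p,q}\MF$. Such a module vanishes if its bigraded homotopy groups do.
\item For an augmented $K$-algebra $R$, we write $\bar R$ for the augmentation ideal and $BR=K\otimes_RK$ for the bar construction.
\item We write $f_0$ for the effective cover and $s_0$ for the zero slice. A spectrum \emph{is a zero slice} if it is effective and its map to $s_0$ is an equivalence.
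\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Recollections}
We rely on the following published results.
\begin{enumerate}
\item[(R1)] We have $\pi_{**}\MF=\FF_2[\tau]$ with $|\tau|=(0,-1)$ \cite{VoeZ2}. The spectrum $\MF$ is a zero slice \cite{Levine} and is very effective \cite[Lemma 13.7]{norms}. Regard $A=\MF\otimes\MF$ as an $\MF$-algebra through the left factor, augmented by the multiplication. It has classes
\[ \xi_i\in\pi_{2^{i+1}-2,\,2^i-1}A\quad(i\ge1),\qquad \tau_i\in\pi_{2^{i+1}-1,\,2^i-1}A\quad(i\ge0), \]
with $\tau_i^2=\tau\xi_{i+1}$ and $\tau_0$ dual to the Bockstein. As an $\MF$-module, $A$ is free on the monomials in these classes that are square-free in the $\tau_i$ \cite{VoeOps,HKO}.

\item[(R2)] Normed spectra form a presentable category, monadic over $\SH(k)$. Sifted colimits are computed in $\SH(k)$, and all colimits are computed in $\mathcal E_\infty$-rings. The free normed spectrum is
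\[ \NSym(V)=\colim_{p\colon S\to U}\ (U\to\operatorname{Spec}k)_\sharp\, p_\otimes(V_S), \]
the colimit being over finite \'etale maps in $\Sm_k$ and cartesian squares. Smooth pullback of normed spectra preserves limits, colimits and free objects \cite[Proposition 7.6 and \S16.4]{norms}.

\item[(R3)] The norms $p_\otimes$ preserve very effective spectra. The functors $f_0$ and $s_0$, and the natural maps $E\leftarrow f_0E\to s_0E$, lift to normed spectra \cite[\S13]{norms}.

\item[(R4)] The periodization $P=\bigoplus_{n\in\Z}\Sigma^{2n,n}\MF$ is a normed $\MF$-algebra, with $\pi_{**}P=\FF_2[\tau,u^{\pm1}]$ and $|u|=(2,1)$. It is the base change of periodic algebraic cobordism along $\mathrm{MGL}\to\MF$ \cite[Theorem 16.19 and Example 16.34]{norms}.

\item[(R5)] Call a spectrum \emph{connective} if it is so for the homotopy $t$-structure. Connective spectra include the very effective ones, and are closed under colimits and under $\Sigma^{p,q}$ for $p\ge q$. If $N$ is connective, then $\pi_{p,q}N=0$ for $p<q$. If moreover $N\simeq\Sigma^{2,1}N$, then $N$ is infinitely connective and hence zero. These facts are due to Morel; see \cite[\S2.1]{Hoyois}.
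\end{enumerate}

\subsection{Tensors}\label{subsec:tensors}
Let $K$ be a normed spectrum, $R$ a normed $K$-algebra and $Z$ a presheaf. The \emph{tensor} $Z\odot^KR$ is the normed $K$-algebra defined by
\[ \Map_K(Z\odot^KR,R')\simeq\lim_{U\to Z}\Map_{K_U}(R_U,R'_U). \]
Here $U$ runs over smooth schemes mapping to $Z$, and the mapping spaces are those of normed algebras. We omit $K$ when $K=\one$; this is the tensor considered in \cite{BBDO}.

By (R2) and the universal property, the tensor exists, preserves colimits in each variable, commutes with base change in $K$, and satisfies
\[ Z\odot\NSym(V)\simeq\NSym(\Sigma^\infty_+Z\otimes V). \]
Forgetting from algebra maps to module maps gives a $K$-linear \emph{assembly map} $\Sigma^\infty_+Z\otimes R\to Z\odot^KR$, natural in $Z$ and $R$.

If $Z$ is pointed and $R$ is augmented over $K$, the \emph{reduced tensor} is the augmented algebra
\[ Z\rodot^KR=(Z\odot^KR)\otimes_RK. \]
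It commutes with base change and preserves colimits of pointed presheaves and of augmented algebras. In particular it preserves tensor products in $R$, we have $S^1\rodot^KR\simeq BR$, and
\begin{equation}\label{eq:bar}
(S^1\wedge Z)\rodot^KR\simeq B(Z\rodot^KR)\simeq Z\rodot^KBR.
\end{equation}
Viewing $\Sigma^\infty Z$ as the fiber of $\Sigma^\infty_+Z\to\one$, we obtain from the assembly map the \emph{suspension}
\[ \sigma\colon\Sigma^\infty Z\otimes R\to Z\rodot^KR. \]

\begin{lemma}\label{lem:tensors}
The following hold, and likewise for reduced tensors.
\begin{enumerate}
\item If $Z\to Z'$ induces an equivalence on $K\otimes\Sigma^\infty_+(-)$, then $Z\odot^KR\to Z'\odot^KR$ is an equivalence.
\item If $K$ and $R$ are very effective, then so is $Z\odot^KR$.
\end{enumerate}
\end{lemma}
\begin{proof}
The monadic resolution of $R$ has terms $K\otimes\NSym(V_n)$, where $V_0=R$ and $V_{n+1}=K\otimes\NSym(V_n)$. So $Z\odot^KR$ is a geometric realization of the algebras $K\otimes\NSym(\Sigma^\infty_+Z\otimes V_n)$. These are free on the $K$-modules $K\otimes\Sigma^\infty_+Z\otimes V_n$, which gives (1). Very effective spectra are closed under colimits and tensor products, and under $\NSym$ by (R2) and (R3). This gives (2).
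\end{proof}

\subsection{Normed monoids}
A \emph{normed monoid} is a presheaf with finite \'etale transfers, that is, a functor from $\mathrm{Span}(\Sm_k,\mathrm{all},\mathrm{f\acute et})$ to spaces that preserves finite products. Sifted colimits of normed monoids are computed sectionwise. Let $Z$ and $W$ be presheaves taking finite disjoint unions to products. The free normed monoid on $W$ is
\[ F(W)(U)=\{(S\to U\text{ finite \'etale},\ w\in W(S))\}. \]
Tensors of normed monoids are defined as in \S\ref{subsec:tensors}, and $Z\odot F(W)\simeq F(Z\times W)$.

For a normed spectrum $E$, the multiplicative transfers make $\Omega^\infty E$ a normed monoid \cite[\S\S1.2, 7.2]{norms}. The left adjoint of this functor sends $F(W)$ to $\NSym(\Sigma^\infty_+W)$. Since norms of suspension spectra are given by Weil restriction, the formula in (R2) identifies the latter with $\Sigma^\infty_+F(W)$. Resolving by free objects, we see that the left adjoint is given by $\Sigma^\infty_+$ on every normed monoid $Y$. The adjunction exists over every smooth $k$-scheme, and both functors commute with smooth pullback. Hence
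\begin{equation}\label{eq:monoid}
Z\odot\Sigma^\infty_+Y\simeq\Sigma^\infty_+(Z\odot Y),
\end{equation}
compatibly with the assembly maps.

\subsection{Modules over \texorpdfstring{$\MF$}{MF2}}\label{subsec:modules}
\begin{definition}
Let $\Omega\subset\Z^2$. An $\MF$-module $N$ \emph{has cells in $\Omega$} if it is cellular and $\pi_{p,q}(N/\tau)=0$ for all $(p,q)\notin\Omega$. Phrases such as ``$N$ has cells of Chow degree $\le0$'' are meant in this sense, and include cellularity.
\end{definition}

This property is stable under extensions, filtered colimits and retracts. If $N$ and $N'$ have cells in $\Omega$ and $\Omega'$, then $N\otimes_\MF N'$ has cells in $\Omega+\Omega'$. Indeed, $\tau$ acts by zero on the module $\MF/\tau$ for degree reasons, so a basis of $\pi_{**}(N/\tau)$ splits $N/\tau$ into shifts of $\MF/\tau$.

If $E$ is an augmented $\MF$-algebra and $J$ is an $E$-module, the skeleta of the bar construction give an exhaustive increasing filtration of $J\otimes_E\MF$ with subquotients
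\begin{equation}\label{eq:barfil}
J\otimes_\MF(\Sigma\bar E)^{\otimes_\MF n},\qquad n\ge0.
\end{equation}

\begin{lemma}\label{lem:gap}
Let $N$ be a connective $\MF$-module.
\begin{enumerate}
\item If $\pi_{p,*}N\ne0$, then there is a largest $q$ with $\pi_{p,q}N\neq0$, and $\pi_{p,q}(N/\tau)\ne0$ for this $q$.
\item Suppose that $N$ has cells of Chow degree $\le1$. If $0\ne y\in\pi_{p,q}N$ is killed by a power of $\tau$, then $c(p,q)\le-2$ and $p\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The weights are bounded above by $p$, and a nonzero class of largest weight is not divisible by $\tau$.

(2) Choose $j\ge0$ with $\tau^jy\ne0$ and $\tau^{j+1}y=0$. Then $\tau^jy$ is the boundary of a nonzero class in $\pi_{p+1,q-j-1}(N/\tau)$. Thus $c(p,q)+2j+3\le1$. Together with connectivity this gives $q\le p\le2q-2$, so $p\ge q\ge2$.
\end{proof}

\section{Motivic symmetric powers}\label{sec:sym}
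The constant sheaf $\N$ is a normed monoid, with transfers given by summing over geometric fibers. Put $\MF[x]=M(\N)$. This is a normed $\MF$-algebra with homotopy $\FF_2[\tau,x]$, where $|x|=(0,0)$. In this section we prove two results about it.

\begin{proposition}\label{prop:slice}
The normed map $\MF\otimes\NSym(\one)\to\MF[x]$ classifying $x$ identifies $\MF[x]$ with the zero slice of the source.
\end{proposition}

By (R3) it follows that, for every normed $\MF$-algebra $E$ that is a zero slice and every $e\in\pi_{0,0}E$, there is a map of normed $\MF$-algebras $\MF[x]\to E$ with $x\mapsto e$. We augment $\MF[x]$ in this way by $x\mapsto0$. For a pointed presheaf $Z$ we put
\[ L(Z)=Z\rodot^\MF\MF[x]. \]

\begin{theorem}\label{thm:DT}
The natural map $(1,\sigma x)\colon\MF\oplus\rM(Z)\to L(Z)$ is an equivalence for $Z=S^1$ and for $Z=\Gm$.
\end{theorem}

For $Z=S^1$ this is the familiar fact that the bar construction of a polynomial algebra is exterior on the suspension of the generator. The case $Z=\Gm$ is proved in \S\ref{subsec:DT}.

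\subsection{The zero slice}
\begin{proof}[Proof of Proposition \ref{prop:slice}]
The target is a zero slice, and the map is obtained by applying $M$ to the degree map $F(*)=\coprod_nB_\et\Sigma_n\to\N$. So it suffices to show that $s_0\Sigma^\infty_+$ inverts $B_\et\Sigma_n\to*$.

By \cite[\S4.2]{MV}, $B_\et\Sigma_n$ is motivically equivalent to the colimit over $m$ of the varieties of unordered configurations of $n$ distinct points in $\A^m$. Consider the dense open subset on which the first coordinates of the points are distinct. Such a configuration amounts to a separable monic polynomial of degree $n$, together with $m-1$ polynomials of degree $<n$ interpolating the other coordinates. This subset is therefore also a dense open subset of $\A^{nm}$. Finally, $s_0\Sigma^\infty_+$ inverts dense open immersions of smooth varieties: by purity, a smooth stratification of the complement builds the cofiber from Thom spaces of bundles of positive rank.
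\end{proof}

\subsection{Tensors with \texorpdfstring{$\N$}{N}}
In this section a \emph{sheaf} is a sheaf of sets on $\Sm_k$ for the topology generated by jointly surjective finite families of finite \'etale maps. Products and quotients are formed in sheaves. Put
\[ \SP^nZ=Z^n/\Sigma_n. \]
For a scheme $Z$ this differs in general from the quotient scheme.

Let $U$ be connected, with \'etale fundamental group $\pi$. The restriction of a sheaf $Z$ to finite \'etale $U$-schemes is a discrete $\pi$-set $Z_\pi$, and $Z(U)$ is its set of fixed points. The functor $Z\mapsto Z_\pi$ preserves colimits and finite limits. Fixed points commute with smash products and with collapsing a pointed invariant subset. So on connected schemes these two operations on pointed sheaves are computed sectionwise, and $\rM$ takes them to tensor products and cofibers. In particular, for pointed $Z$ and $n\ge1$, adding the base point gives a cofiber sequence
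\begin{equation}\label{eq:cofiber}
M(\SP^{n-1}Z)\to M(\SP^nZ)\to\rM(\rSP^nZ),\qquad\text{where }\rSP^nZ=Z^{\wedge n}/\Sigma_n.
\end{equation}

\begin{lemma}\label{lem:SP}
For a sheaf $Z$ there is a natural equivalence of algebras
\[ Z\odot^\MF\MF[x]\simeq\bigoplus_{n\ge0}M(\SP^nZ). \]
On the summand $M(Z)\cdot x^n$, the assembly map is induced by the diagonal $\Delta_n\colon Z\to\SP^nZ$.
\end{lemma}
\begin{proof}
The sheaf of commutative monoids $\coprod_n\SP^nZ$ has transfers, again given by summing over geometric fibers. The formula $(z,n)\mapsto nz$ defines a map of normed monoids $Z\odot\N\to\coprod_n\SP^nZ$. By \eqref{eq:monoid} it suffices to show that this map is an equivalence on sections over a connected $U$.

The resolution $\N\simeq|F^{\bullet+1}\N|$ gives $Z\odot\N\simeq|F(Z\times F^\bullet\N)|$. In simplicial degree $r$, the sections over $U$ form the groupoid of towers of finite $\pi$-sets $S_r\to\dots\to S_0$ equipped with equivariant maps $z\colon S_0\to Z_\pi$ and $m\colon S_r\to\N$. The face maps omit one stage, pulling back $z$ or pushing forward $m$ if necessary. This is the nerve, with values in groupoids, of the following category $\mathcal C$. Its objects are triples $(S,z,m)$, with $S$ a finite $\pi$-set and $z\colon S\to Z_\pi$, $m\colon S\to\N$ equivariant. A morphism $(S',z',m')\to(S,z,m)$ is an equivariant map $g\colon S'\to S$ with $z'=zg$ and $m=g_*m'$. Thus $(Z\odot\N)(U)$ is the classifying space of $\mathcal C$.

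The sections of $\coprod_n\SP^nZ$ over $U$ are the invariant finitely supported functions $\nu\colon Z_\pi\to\N$, and our map sends $(S,z,m)$ to $z_*m$. Its fiber over $\nu$ is contracted by the natural zigzag
\[ (S,z,m)\leftarrow(\supp m,z,m)\to(\supp\nu,\mathrm{incl},\nu).\qedhere \]
\end{proof}

\subsection{A Dold--Thom theorem}\label{subsec:DT}
Call a pointed sheaf $W$ \emph{acyclic} if $\rM(W)=0$.

\begin{lemma}\label{lem:acyclic}
\leavevmode
\begin{enumerate}
\item $\rSP^2\Gm$ is acyclic.
\item If $W$ is acyclic, then so is $\rSP^mW$ for every $m\ge1$.
\item Let a finite group $G$ act on a pointed sheaf $Y$, and let $G'\subset G$ have odd index $d$. If $Y/G'$ is acyclic, then so is $Y/G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Writing a pair of points as $a\pm b$ identifies $\SP^2\A^1$ with $\A^1\times(\A^1/{\pm1})$. Let $\rho\colon\SP^2\A^1\to\A^2$ be the map with coordinates $a$ and $t=b^2$. For an open subset $V\subset\A^2$, let $C(V)$ be the cofiber of $M(\rho^{-1}V)\to M(V)$.

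Squaring is a finite \'etale $\{\pm1\}$-torsor over $\Gm$, so $\rho$ is an isomorphism over $\{t\ne0\}$. By Mayer--Vietoris, $C(V)\simeq C(V\cup\{t\ne0\})$ for every $V$. Therefore
\[ C(\{a^2\ne t\})\simeq C(\A^2\smallsetminus0)\simeq C(\{a\ne0\}). \]
The last term vanishes, because $\A^1/{\pm1}$ and $\A^1$ are both contracted by scaling. Now $\rho^{-1}\{a^2\ne t\}=\SP^2\Gm$, and $a^2-t\colon\{a^2\ne t\}\to\Gm$ is a trivial $\A^1$-bundle. So the multiplication $\SP^2\Gm\to\Gm$ is an equivalence on $M$. The same then holds for its section $\SP^1\Gm\to\SP^2\Gm$, and we conclude by \eqref{eq:cofiber}.

(2) By Lemma~\ref{lem:tensors}(1), the map $*\odot^\MF\MF[x]\to W\odot^\MF\MF[x]$ is an equivalence. By Lemma~\ref{lem:SP}, all the $\SP^mW$ are acyclic. Apply \eqref{eq:cofiber}.

(3) Proposition~\ref{prop:slice} provides a normed endomorphism $\phi$ of $\MF[x]$ with $\phi(x)=1+x$. For a sheaf $Z$, let
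\[ \tr\colon M(\SP^dZ)\to M(\SP^1Z)=M(Z) \]
be the indicated component of $Z\odot^\MF\phi$. It is natural in $Z$. Since assembly commutes with $\phi$, the composite $\tr\circ M(\Delta_d)$ is multiplication by the coefficient of $x$ in $(1+x)^d$. As $d$ is odd, it is the identity.

Let $q\colon Y/G'\to Y/G$ be the projection, and define $s\colon Y/G\to\SP^d(Y/G')$ by $s(Gy)=\sum_{G'g\in G'\backslash G}[G'gy]$. Then $\SP^d(q)\circ s=\Delta_d$, and so
\[ M(q)\circ\tr\circ M(s)=\tr\circ M(\Delta_d)=\id. \]
Thus $M(q)$ is a split epimorphism, and hence so is its summand $\rM(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DT} for $\Gm$]
The module $L(\Gm)$ is the cofiber of multiplication by $x$ on $\Gm\odot^\MF\MF[x]$. Under Lemma~\ref{lem:SP}, this multiplication adds the base point. So \eqref{eq:cofiber} gives
\[ L(\Gm)\simeq\MF\oplus\rM(\Gm)\oplus\bigoplus_{n\ge2}\rM(\rSP^n\Gm), \]
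and $(1,\sigma x)$ is the inclusion of the first two summands. Write $n=2m+\epsilon$ with $m\ge1$ and $\epsilon\in\{0,1\}$. The sheaf
\[ \mathbb G_m^{\wedge n}/(\Sigma_2\wr\Sigma_m)\cong\rSP^m(\rSP^2\Gm)\wedge\mathbb G_m^{\wedge\epsilon} \]
is acyclic by Lemma~\ref{lem:acyclic}(1,2). The index of $\Sigma_2\wr\Sigma_m$ in $\Sigma_n$ is the product of the odd numbers $\le n$. So $\rSP^n\Gm$ is acyclic by Lemma~\ref{lem:acyclic}(3).
\end{proof}

\section{Motivic Hochschild homology}\label{sec:mhh}
\subsection{Main theorem and first reductions}
For a pointed presheaf $Z$, the maps $*\to Z\to*$ make $Z\odot\MF$ an augmented normed $\MF$-algebra. By base change,
\begin{equation}\label{eq:reduced}
Z\rodot^\MF A\simeq\bigl(\MF\otimes(Z\odot\MF)\bigr)\otimes_{\MF\otimes\MF}\MF\simeq Z\odot\MF.
\end{equation}
Under this equivalence, $\sigma\colon\Sigma^\infty Z\otimes A\to Z\odot\MF$ is the $\MF$-linear extension of the assembly map of $\MF$, restricted to $\Sigma^\infty Z$. Put $T=\Gm\odot\MF$. Taking $Z=\Gm$ and $Z=S^1$, we obtain classes
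\[ \mu_{2,1}=\sigma\tau_0\in\pi_{2,1}T,\qquad\mu_{2,0}=\sigma\tau_0\in\pi_{2,0}(S^1\odot\MF). \]
The first is the class defined in \cite[\S4.2]{BBDO}.

\begin{theorem}\label{thm:main}
Over any algebraically closed field of characteristic $\ne2$, the map of $\mathcal E_1$-$\MF$-algebras $\MF[\mu_{2,1}]\to\Gm\odot\MF$ is an equivalence.
\end{theorem}

We deduce this in \S\ref{subsec:conclusion} from the following.

\begin{proposition}\label{prop:three}
\leavevmode
\begin{enumerate}
\item $T$ has cells of Chow degree $\le0$.
\item $\PP^1\odot\MF\simeq\MF\otimes_T\MF$ has cells of Chow degree $\ge0$.
\item $\pi_{**}T[\tau^{-1}]=\FF_2[\tau^{\pm1},\mu_{2,1}]$.
\end{enumerate}
\end{proposition}

\subsection{Degeneration of the dual Steenrod algebra}
From now on put
\[ K=f_0P,\qquad\widetilde A=f_0(P\otimes_\MF A). \]
By (R3) and (R4), $K$ is a normed $\MF$-algebra and $\widetilde A$ is an augmented normed $K$-algebra. Up to shifts, $\widetilde A$ is the Rees algebra of the slice filtration of $A$.

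The functor $f_0$ preserves sums. Since $\MF$ is a zero slice, $f_0$ fixes $\Sigma^{p,q}\MF$ for $q\ge0$ and annihilates it for $q<0$. Hence $K=\bigoplus_{n\ge0}\Sigma^{2n,n}\MF$, with homotopy $\FF_2[\tau,u]$. Base change along the normed map $K\to P$ inverts $u$, and base change along the normed map $K\to s_0K=\MF$ is reduction modulo $u$.

The $P$-module $P\otimes_\MF A$ is free on the monomials in the classes
\[ \xi_i'=u^{1-2^i}\xi_i\ \text{ of bidegree }(0,0),\qquad\tau_i'=u^{1-2^i}\tau_i\ \text{ of bidegree }(1,0) \]
that are square-free in the $\tau'_i$. These monomials have weight $0$, so they lift to $\widetilde A$ and form a $K$-basis of it. In particular $\widetilde A$ is very effective, and $\widetilde A[u^{-1}]\simeq P\otimes_\MF A$ as augmented normed $P$-algebras.

\begin{lemma}\label{lem:special}
There is an equivalence of augmented normed $\MF$-algebras
\[ \bigotimes_{i\ge1}\MF[x]\otimes\bigotimes_{i\ge0}B\MF[x]\simeq\widetilde A/u, \]
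where the tensor products are over $\MF$.
\end{lemma}
\begin{proof}
Call the left side $E$, and let $V=\bigoplus_{i\ge1}\one\oplus\bigoplus_{i\ge0}\Sigma\one$. Since $\NSym$ takes sums to tensor products and suspensions to bar constructions, the map of Proposition~\ref{prop:slice} induces an augmented normed map $\MF\otimes\NSym(V)\to E$. It is an equivalence on $s_0$, because such maps between effective spectra are stable under colimits and tensor products. Moreover $B\MF[x]$ is free on $1$ and $\sigma x$, so $E$ is a zero slice. Thus $E\simeq s_0(\MF\otimes\NSym(V))$.

The classes $\xi'_i$ and $\tau'_i$ lie in the augmentation ideal, because $\xi_i$ and $\tau_i$ do for degree reasons. They define an augmented normed map $\MF\otimes\NSym(V)\to\widetilde A/u$. The target is free over $\MF$ on classes of weight $0$, hence a zero slice. Applying $s_0$ gives a map $E\to\widetilde A/u$ that sends the classes $x$ to the $\xi'_i$ and the classes $\sigma x$ to the $\tau_i'$. It takes an $\MF$-basis to an $\MF$-basis.
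\end{proof}

For a pointed presheaf $Z$, put $D(Z)=Z\rodot^K\widetilde A$. This $K$-module is connective by Lemma~\ref{lem:tensors}(2). Base change, together with \eqref{eq:reduced}, Lemma~\ref{lem:special} and \eqref{eq:bar}, gives equivalences natural in $Z$:
\begin{align}
D(Z)[u^{-1}]&\simeq P\otimes_\MF(Z\odot\MF),\label{eq:generic}\\
D(Z)/u&\simeq\bigotimes_{i\ge1}L(Z)\otimes\bigotimes_{i\ge0}BL(Z).\label{eq:special}
\end{align}
In particular $Z\odot\MF$ is a natural retract of $D(Z)[u^{-1}]$. The next lemma lets us pass from $D(Z)/u$ to $D(Z)$.

\begin{lemma}\label{lem:nakayama}
Let $N$ be a connective $K$-module, and let $\Omega\subset\Z^2$ be stable under adding $(2,1)$. If $N/u$ has cells in $\Omega$, then so does $N$.
\end{lemma}
\begin{proof}
Kill the homotopy groups of $N$ by repeatedly coning off maps from sums of modules $\Sigma^{p,q}K$, and call the colimit $N'$. By (R5), only bidegrees with $p\ge q$ are needed at each stage, and each stage is connective. So $N'$ is connective, $\pi_{**}N'=0$, and the fiber of $N\to N'$ is cellular. Then $N'/u$ is cellular with trivial homotopy groups, hence zero. By (R5) we get $N'=0$, so $N$ is cellular.

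If $(p,q)\notin\Omega$, then $(p-2j,q-j)\notin\Omega$ for all $j\ge0$. Hence $u^j\colon\pi_{p-2j,q-j}(N/\tau)\to\pi_{p,q}(N/\tau)$ is surjective for all $j$. Since $N/\tau$ is connective, the source vanishes for $j>p-q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}(1,2)]
By Theorem~\ref{thm:DT}, the augmentation ideal of $L(\Gm)$ is $\Sigma^{1,1}\MF$. So $L(\Gm)$ has cells of Chow degree $\le0$. By \eqref{eq:barfil}, $L(\PP^1)=BL(\Gm)$ has cells in the bidegrees $(2n,n)$ with $n\ge0$, all of Chow degree $0$. By \eqref{eq:barfil} again, $BL(\PP^1)$ has cells of Chow degree $\ge0$.

Now \eqref{eq:special} and Lemma~\ref{lem:nakayama} show that $D(\Gm)$ has cells of Chow degree $\le0$ and that $D(\PP^1)$ has cells of Chow degree $\ge0$. Since $u$ has Chow degree $0$, these properties survive inverting $u$. We conclude by passing to retracts in \eqref{eq:generic}.
\end{proof}

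\subsection{Inverting \texorpdfstring{$\tau$}{tau}}
We begin with the simplicial circle. The following statement is contained in \cite[Theorem 1.1]{DHOO}. We include a derivation from B\"okstedt's theorem.

\begin{lemma}\label{lem:bokstedt}
$\pi_{**}(S^1\odot\MF)[\tau^{-1}]=\FF_2[\tau^{\pm1},\mu_{2,0}]$.
\end{lemma}
\begin{proof}
Regard ordinary spectra as constant motivic spectra. Since $\pi_{*,0}\MF=\FF_2$, adjunction gives an $\mathcal E_\infty$-map $H\FF_2\to\MF$. It induces a map of connected Hopf algebras from the classical dual Steenrod algebra,
\[ \FF_2[\zeta_1,\zeta_2,\dots]\to\pi_{*,0}A[\tau^{-1}]=\FF_2[\tau_0,\tau\tau_1,\tau^3\tau_2,\dots]. \]
This map sends $\zeta_1$ to $\tau_0$, as both are dual to the Bockstein. It is thus injective on the primitives, which are spanned by the $\zeta_1^{2^i}$. So it is injective, and bijective by counting dimensions. Hence $\MF\otimes H\FF_2\to A$ is an equivalence after inverting $\tau$. Taking bar constructions, so is
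\[ \MF\otimes_{H\FF_2}\THH(H\FF_2)\to S^1\odot\MF. \]
By B\"okstedt's theorem \cite[Theorem 1.1]{KN}, $\pi_*\THH(H\FF_2)$ is polynomial on a class of degree $2$. The bar filtration shows that this class is $\sigma\zeta_1$, which maps to $\mu_{2,0}$.
\end{proof}

Next we realize $\tau$ by maps of presheaves.

\begin{lemma}\label{lem:circles}
There are maps of pointed presheaves $S^1\to X\leftarrow\Gm$ such that $\rM(\Gm)\to\rM(X)$ is an equivalence and the resulting map $\rM(S^1)\to\rM(\Gm)$ is $\tau\colon\Sigma^{1,0}\MF\to\Sigma^{1,1}\MF$.
\end{lemma}
\begin{proof}
Let $G=\Z[1/2]$. A compatible system of primitive $2$-power roots of unity gives a homomorphism $\chi\colon G\to k^\times$ with kernel $\Z$. Let $G$ act on $\Gm$ by translation through $\chi$, and let $X$ be the presheaf of homotopy orbits. Since $\Z$ fixes the point $1$, we have pointed maps $S^1=B\Z\to X\leftarrow\Gm$.

Each group $\pi_{p,q}M(\Gm)$ has order at most $2$, so $G$ acts trivially on it. Also $H_s(G;\FF_2)=0$ for $s>0$. Thus $M(\Gm)\to M(\Gm)_{hG}=M(X)$ is an isomorphism on $\pi_{**}$. Both sides are cellular, so it is an equivalence.

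The $\{\pm1\}$-torsor $\Gm\to\Gm$, $z\mapsto z^2$, is $G$-equivariant if $g$ acts on the source through $\chi(g/2)$. It descends to an \'etale torsor on $X$, and so defines a class in $H^{1,1}(X;\FF_2)$. The restriction of this class to $S^1$ is nonzero, because the monodromy is $\chi(1/2)=-1$. Hence $\rM(S^1)\to\rM(X)\simeq\rM(\Gm)$ is nonzero. The only nonzero element of $\pi_{0,-1}\MF$ is $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}(3)]
By Lemma~\ref{lem:tensors}(1) and \eqref{eq:reduced}, the map $\Gm\to X$ induces equivalences on $L$, on $D$ and on $(-)\odot\MF$. So $S^1\to X$ induces maps of algebras
\[ L(S^1)\to L(\Gm),\qquad D(S^1)\to D(\Gm),\qquad S^1\odot\MF\to T. \]
By the naturality of $\sigma$, the third sends $\mu_{2,0}$ to $\tau\mu_{2,1}$, and the first is $\id\oplus\tau$ in terms of Theorem~\ref{thm:DT}.

Let $N$ be the cofiber of the second map. Inverting $\tau$ commutes with tensor products and bar constructions, so \eqref{eq:special} gives $(N/u)[\tau^{-1}]=0$. Thus $u$ acts invertibly on $\pi_{**}N[\tau^{-1}]$. Formula \eqref{eq:special} also shows that $N/u$ has cells of degree $\ge0$. By Lemmas~\ref{lem:nakayama} and \ref{lem:gap}(1), $\pi_{p,*}N=0$ for $p<0$. As $\tau$ has degree $0$ and $u$ has degree $2$, it follows that $\pi_{**}N[\tau^{-1}]=0$.

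By \eqref{eq:generic}, the map $S^1\odot\MF\to T$ is therefore an isomorphism on $\pi_{**}(-)[\tau^{-1}]$. Now apply Lemma~\ref{lem:bokstedt}.
\end{proof}

\subsection{Conclusion of the proof}\label{subsec:conclusion}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\mu=\mu_{2,1}$. The algebra $T$ is connective by Lemma~\ref{lem:tensors}(2). By Proposition~\ref{prop:three}(3), the groups $\pi_{p,*}\bar T$ with $p<2$ are $\tau$-power torsion. They vanish by Proposition~\ref{prop:three}(1) and Lemma~\ref{lem:gap}(2). So $\bar T$ has cells of degree $\ge2$.

The augmentation kills $\mu$ for degree reasons, and hence factors through a map of $T$-modules $T/\mu\to\MF$. Let $J$ be the fiber of this map, so that $T/\mu\simeq\MF\oplus J$ as $\MF$-modules. Then $J$ is connective. It has cells of Chow degree $\le1$ by Proposition~\ref{prop:three}(1), and $\pi_{**}J$ is $\tau$-power torsion by Proposition~\ref{prop:three}(3). By Lemma~\ref{lem:gap}(2), $\pi_{**}J$ is concentrated in Chow degrees $\le-2$ and in degrees $\ge2$.

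On the other hand, there is a fiber sequence
\[ J\otimes_T\MF\to\MF\oplus\Sigma^{3,1}\MF\to\MF\otimes_T\MF. \]
So by Proposition~\ref{prop:three}(2), $J\otimes_T\MF$ has cells of Chow degree $\ge-1$.

Suppose that $J\ne0$. Choose $p$ minimal with $\pi_{p,*}J\ne0$, and then $q$ maximal with $\pi_{p,q}J\ne0$. Then $J$ has cells of degree $\ge p$, and $\pi_{p,q}(J/\tau)\ne0$ by Lemma~\ref{lem:gap}(1). In the filtration \eqref{eq:barfil} of $J\otimes_T\MF$, the subquotients with $n\ge1$ have cells of degree $\ge p+3$. Therefore
\[ \pi_{p,q}\bigl((J\otimes_T\MF)/\tau\bigr)\cong\pi_{p,q}(J/\tau)\ne0. \]
This gives $-1\le c(p,q)\le-2$, a contradiction. Hence $J=0$.

We have shown that $\MF[\mu]\to T$ is an equivalence modulo $\mu$. Its cofiber $C$ is thus a connective spectrum with $\Sigma^{2,1}C\simeq C$. By (R5), $C=0$.
\end{proof}

\end{document}
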